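\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Avg}{Avg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Lg}{\mathfrak{L}}
\newcommand{\lgo}{\mathfrak{l}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bchi}{\boldsymbol{\chi}}

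\begin{document}

\title{On the rate of convergence to $M$-functions associated with modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a primitive cusp form $f$ and a point $s$ with $\sigma=\Re s>\frac12$. Lebacque and Zykin proved under the Generalized Riemann Hypothesis that the values of $\log L(f\otimes\chi,s)$ and of $(L'/L)(f\otimes\chi,s)$, for $\chi$ modulo a large prime $m$, follow a density $M_\sigma$. We prove this equidistribution unconditionally and with a rate. For the logarithm, the discrepancy over convex sets is $O((\log m)^{-\sigma}(\log\log m)^{1/2-\sigma})$ for every prime $m$, and $O((\log m\log\log m)^{-\sigma})$ outside a very sparse set of primes. For $\sigma>1$ it is $O((\log m)^{1-2\sigma+\epsilon})$. These bounds improve the known ones even for Dirichlet $L$-functions. We also compute the averages of quasi-characters with a power saving after removing $O(m^{1-\delta})$ characters, and we determine exactly when this removal is unnecessary.
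\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}
Bohr and Jessen \cite{BJ} showed that on a vertical line $\Re s=\sigma>\frac12$ the values of $\log\zeta(s)$ obey a limit law, whose density was then studied by Jessen and Wintner \cite{JW}. The same densities govern $\log L$ and $L'/L$ in families of Dirichlet characters, where they are known as $M$-functions. Under the Generalized Riemann Hypothesis (GRH), Ihara and Matsumoto \cite{IM} proved the corresponding limit formula for test functions of exponential growth.

Lebacque and Zykin \cite{LZ} carried this theory over to modular forms. Let $f$ be a primitive cusp form, let $\Gamma_m$ be the group of characters modulo a prime $m$, and let $\Lg$ stand for $\log L$ or $L'/L$. Assuming GRH, they computed the averages of the quasi-characters of $\Lg(f\otimes\chi,s)$ and deduced that
\begin{equation}\label{LZlimit}
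\lim_{m\to\infty}\frac1{|\Gamma_m|}\sum_{\chi\in\Gamma_m}\Phi(\Lg(f\otimes\chi,s))=\int_\C M_\sigma(w)\Phi(w)|dw|
\end{equation}
for continuous $\Phi$ of at most exponential growth \cite[Theorems 3.1 and 4.1]{LZ}. They gave no rate in \eqref{LZlimit}, and they asked for an unconditional version \cite[Question 6.2]{LZ}. Their other family, in which the level varies, has since been treated by Mine \cite{Mi}; see also \cite{LMMU}. The recently announced proof of GRH for Dirichlet $L$-functions (see \cite{Liu}) concerns degree one, and we do not use it.

The rate in such limit laws is measured by the discrepancy. For $\log\zeta(\sigma+it)$ with $t\in[T,2T]$ and $\frac12<\sigma<1$, Lamzouri, Lester and Radziwi\l\l{} \cite{LLR} obtained the bound $(\log T)^{-\sigma}$, which they regarded as the limit of their method. For $\log L(\sigma,\chi)$ with $\chi\in\Gamma_m$, Dong, Wang and Zhang \cite[Theorem 1.3]{DWZ} proved the bound $(\log m)^{-\sigma}$ in the same range, and $(\log\log m)^2/\log m$ at $\sigma=1$. The latter bound for $(L'/L)(1,\chi)$ is due to Lamzouri and Languasco \cite{LL}. For forms of prime level $q$, Mine \cite{Mi} has $(\log q)^{-\sigma}$ in the strip and $\log\log q/\log q$ for $\sigma>1$. Finally, Dong, Feng and Wang \cite[Theorem 4]{DFW} recently reached $(\log Q\log\log Q)^{-\sigma}$ under GRH, for $\frac12<\sigma\le1$ and quadratic characters of conductor up to $Q$.

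\subsection{Main results}
We remove GRH from the equidistribution theorem of \cite{LZ}, and we go below the bound $(\log m)^{-\sigma}$ for every prime modulus. Let $s=\sigma+it$, with $\sigma>\frac12$ fixed and $|t|\le T$. Put $\nu=0$ if $\Lg=\log L$ and $\nu=1$ if $\Lg=L'/L$, and let
\begin{equation}\label{defdisc}
\Delta_m=\sup_{\Omega\subset\C\text{ convex}}\left|\frac{|\{\chi\in\Gamma_m\mid\Lg(f\otimes\chi,s)\in\Omega\}|}{|\Gamma_m|}-\int_\Omega M_\sigma(w)|dw|\right|.
\end{equation}
The remaining notation is explained in \S\ref{notation}.

\begin{theo*}[Theorem \ref{main}]
For every $\epsilon>0$ and all large primes $m$ we have, unconditionally,
\[
\Delta_m\ll\min\left(\frac{(\log\log m)^{\nu+\frac12}}{(\log m\log\log m)^{\sigma}},\ \frac1{(\log m)^{2\sigma-1-\epsilon}}\right).
\]
The exponent $\nu+\frac12$ can be replaced by $\nu$ outside a set of primes having $O(Q^\epsilon)$ elements up to $Q$.
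\end{theo*}

The proof applies equally to Dirichlet $L$-functions (Remark \ref{dirichlet}), where it improves the bounds of \cite{DWZ} and \cite{LL}.

\begin{theo*}[Theorem \ref{moments}]
There are $\delta>0$ and sets $\calE_m\subset\Gamma_m$ of size $O(m^{1-\delta})$ such that, for $|z|,|z'|\le R$ and $\ggo=\exp(\frac{iz}2\Lg)$,
\[
\frac1{|\Gamma_m|}\sum_{\chi\notin\calE_m}\overline{\ggo(f\otimes\chi,s,z)}\,\ggo(f\otimes\chi,s,z')=\tilde M_\sigma(-\bar z,z')+O(m^{-\delta}).
\]
Under GRH and for $\sigma\le1$, the average over all of $\Gamma_m$ has error $O(m^{1-2\sigma+\epsilon})$.
\end{theo*}

The conditional error term in \cite[Theorem 3.1]{LZ} is $O(m^{(1-2\sigma)/4})$ for $\sigma<1$.

\begin{theo*}[Theorem \ref{growth}]
Formula \eqref{LZlimit} holds unconditionally for all continuous $\Phi$ of at most exponential growth once $\calE_m$ is omitted from the sum. It holds with only the trivial character $\chi_0$ omitted if and only if $\max_{\chi\ne\chi_0}|\Lg(f\otimes\chi,s)|=o(\log m)$. For $\sigma>\frac79$ this is so along a set of primes of relative density one.
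\end{theo*}

For $\Lg=\log L$, the last condition contains the Lindel\"of bound $L(f\otimes\chi,s)\ll m^\epsilon$. Thus a proof of \eqref{LZlimit} for all primes, with no characters removed, would also prove that bound. We do not achieve this.

The discrepancy bounds quoted above come from comparing moments with those of a random model. Our new ingredient is the invariance of the average under multiplication by a character. A pigeonhole argument finds characters, or tuples of characters, that nearly agree at the small primes. Differencing then removes the small primes, and what remains is within reach of the moments. The argument is in the spirit of the methods of van der Corput and Vinogradov for exponential sums \cite[Chapter 8]{IK}.

The notation is collected in \S\ref{notation}. In \S\ref{twists} we combine a standard zero-density argument with the smoothing of \cite{IM} to prove Theorem \ref{moments}; computing complex moments outside a small set follows \cite{LLR}. The differencing argument and the two distribution theorems occupy \S\ref{distribution}. In \S\ref{questions} we list what is left open.

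\section{Notation}\label{notation}

This section fixes our conventions and recalls the unconditional results of \cite{LZ} that we need.

The letter $m$ always denotes a sufficiently large prime. We put
\[
\ell=\lfloor\log m\rfloor,\qquad\ell_2=\log\ell,\qquad\kappa=\tfrac14\min\left(\sigma-\tfrac12,\tfrac12\right).
\]
The symbol $\Avg$ is the uniform average over a finite set, by default over $\chi\in\Gamma_m$. Implied constants may depend on $f,\sigma,T,R,\epsilon$ and on other parameters declared to be fixed. They never depend on $m,\chi,t$ or $z$.

\subsection{The functions $\Lg$ and $\ggo$}
Let $f$ be a primitive cusp form of weight $k$ for $\Gamma_0(N)$, with normalized Hecke eigenvalues $\eta_f(n)$. For $\Re s>1$,
\[
L(f\otimes\chi,s)=\sum_n\frac{\eta_f(n)\chi(n)}{n^s}=\prod_p\left(1-\frac{\alpha_f(p)\chi(p)}{p^s}\right)^{-1}\left(1-\frac{\beta_f(p)\chi(p)}{p^s}\right)^{-1},
\]
with $|\alpha_f(p)|,|\beta_f(p)|\le1$ by Deligne's theorem. We define $\log L$ by continuation from the right along a horizontal half-line. If the half-line meets a zero, any determination may be taken. If $L(f\otimes\chi,s)=0$, we put $\Lg(f\otimes\chi,s)=\infty$.

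For $\Re s>1$ we have $\Lg(f\otimes\chi,s)=\sum_nc(n)\chi(n)n^{-s}$, where $c$ is supported on prime powers and
\begin{equation}\label{coef}
j|c(p^j)|\le2(\log p^j)^\nu,\qquad|c(p)|=|\eta_f(p)|(\log p)^\nu.
\end{equation}
The prime number theorem for the Rankin--Selberg $L$-function \cite[Chapter 5]{IK} states that $\sum_{p\le x}\eta_f(p)^2\log p\sim x$. Since $|\eta_f(p)|\le2$, it gives for large $x$
\begin{equation}\label{RS}
|\{x<p\le2x\mid|\eta_f(p)|\ge\tfrac12\}|\gg x/\log x.
\end{equation}

We put $\ggo(f\otimes\chi,s,z)=\exp(\frac{iz}2\Lg(f\otimes\chi,s))$. For $\Re s>1$ it equals $\sum_n\lgo_z(n)\chi(n)n^{-s}$. By \cite[Lemmas 2.1 and 2.2]{LZ}, we have $\lgo_z(n)\ll n^\epsilon$ for $|z|\le R$, and $\overline{\lgo_z(n)}=\lgo_{-\bar z}(n)$.

\subsection{The functions $M$ and $\tilde M$}
Let $X(p)$ be independent random variables, uniform on the unit circle, and extend $X$ completely multiplicatively. The $X(n)$ are orthonormal, so $\Lg(X,s)=\sum_nc(n)X(n)n^{-s}$ converges in mean square. Its law depends only on $\sigma$. Put
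\[
\tilde M_\sigma(z_1,z_2)=\sum_n\lgo_{z_1}(n)\lgo_{z_2}(n)n^{-2\sigma},\qquad\tilde M_\sigma(z)=\tilde M_\sigma(z,\bar z),\qquad\psi_z(w)=e^{i\Re(\bar zw)},
\]
and let $|dw|$ be Lebesgue measure divided by $2\pi$. It is proved in \cite[\S\S4.1--4.3]{LZ}, without GRH, that
\[
\tilde M_\sigma(z)=\E\,\psi_z(\Lg(X,s))=\int_\C M_\sigma(w)\psi_z(w)|dw|
\]
for a probability density $M_\sigma$, and that $M_\sigma$ and $\tilde M_\sigma$ are Schwartz functions.

Finally, let $X_1,\dots,X_n$ be independent and uniform on the unit circle, and let $\theta\in\C^n$ be a unit vector. Expanding the $h$-th power and bounding one multinomial coefficient by $h!$ gives
\begin{equation}\label{steinhaus}
\E|\theta_1X_1+\dots+\theta_nX_n|^{2h}\le h!\qquad(h=1,2,\dots).
\end{equation}

\section{Average on twists}\label{twists}

Here we show that almost all twists are zero-free in a large rectangle, and we average over those twists.

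\subsection{Setting}
Let $\calE_m$ consist of $\chi_0$ and of those $\chi\in\Gamma_m$ for which $L(f\otimes\chi,w)$ has a zero with $\Re w\ge\frac12+2\kappa$ and $|\Im w|\le2\ell^2$.

\begin{lemma}\label{density}
We have $|\calE_m|\ll m^{1-\kappa^2/2}$.
\end{lemma}

\begin{proof}
For $\chi\ne\chi_0$ the form $f\otimes\chi$ is primitive of level $Nm^2$, and its gamma factor does not depend on $\chi$. The approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} expresses $L(f\otimes\chi,\frac12+iv)$ through two sums of effective length $m(1+|v|)$. Applying the inequality $\sum_\chi|\sum_{n\le x}u_n\chi(n)|^2\le(m+x)\sum|u_n|^2$ to them, we get
\begin{equation}\label{second}
\sum_{\chi\ne\chi_0}|L(f\otimes\chi,\tfrac12+iv)|^2\ll(m(1+|v|))^{1+\epsilon}.
\end{equation}

Put $Z=m^{\kappa/2}$ and $x=m^{1/2}$. Multiply $L(f\otimes\chi,w)$ by the sum of the terms with $n\le Z$ in the Dirichlet series of its inverse, and call the product $H_\chi(w)$. Then $H_\chi(w)=1+\sum_{n>Z}u_n\chi(n)n^{-w}$ for $\Re w>1$, where $u_n\ll n^\epsilon$ is independent of $\chi$. In the rectangle $\frac12+\kappa\le\Re w\le\frac98$, $|\Im w|\le3\ell^2$, Mellin inversion gives
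\[
H_\chi(w)-e^{-1/x}=\sum_{n>Z}\frac{u_n\chi(n)}{n^w}e^{-n/x}-\frac1{2\pi i}\int_{\Re\zeta=\frac12-\Re w}H_\chi(w+\zeta)\Gamma(\zeta)x^\zeta d\zeta.
\]
The terms with $n\ge m$ are negligible, so by orthogonality the sum has mean square $O(m^\epsilon Z^{-2\kappa})$ over $\chi\ne\chi_0$. On the critical line the truncated inverse is $O(m^\epsilon Z^{1/2})$, so by \eqref{second} the integral has mean square $O(m^\epsilon Zx^{-2\kappa})$. Hence the integrals of $|H_\chi-e^{-1/x}|^2$ over the rectangle add up to $O(m^{1-\kappa^2+\epsilon})$.

If $\chi\in\calE_m\setminus\{\chi_0\}$, then $|H_\chi-e^{-1/x}|\ge\frac12$ at the centre of some disc of radius $\kappa$ contained in the rectangle. By the mean value inequality, such a $\chi$ contributes at least $\pi\kappa^2/4$ to the total.
\end{proof}

\begin{lemma}\label{size}
Fix $\frac12<\sigma_0<\sigma_1<1$. There is $\vartheta<1$ with the following property. If $\chi\ne\chi_0$, $|v|\le2\ell^2$, and $L(f\otimes\chi,w)\ne0$ for $\Re w\ge\sigma_0$, $|\Im w-v|\le2$, then $\Lg(f\otimes\chi,u+iv)\ll\ell^\vartheta$ for all $u\ge\sigma_1$.
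\end{lemma}

\begin{proof}
The case $u\ge2$ is trivial. Choose $\sigma_0<\sigma'<\sigma''<\sigma_1$ and consider discs centred at $2+iv$. On the disc of radius $2-\sigma_0$ the function $\log L$ is holomorphic, and its real part is at most $O(\ell)$ by the convexity bound. The Borel--Carath\'eodory theorem gives $\log L\ll\ell$ for radius $2-\sigma'$, while $\log L\ll1$ for radius $\frac12$. By the three circles theorem, $\log L\ll\ell^\vartheta$ for radius $2-\sigma''$. Cauchy's estimate gives the same bound for $L'/L$ and radius $2-\sigma_1$.
\end{proof}

Let $\chi\notin\calE_m$. By Lemma \ref{size}, the function $\Lg(f\otimes\chi,s+w)$ is holomorphic and $O(\ell^\vartheta)$ for $\Re w\ge-\kappa$, $|\Im w|\le\ell^2$. In particular $\ggo(f\otimes\chi,s+w,z)\ll m^\epsilon$ there, for $|z|\le R$. Integrate either function against $\Gamma(w)x^w$ along $\Re w=2$, and move the part with $|\Im w|\le\ell^2$ to $\Re w=-\kappa$. The rest of the contour is negligible by the decay of $\Gamma$. For $1\le x\le m$ we obtain
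\begin{align}
\Lg(f\otimes\chi,s)&=\sum_{n\le x^2}c(n)\chi(n)n^{-s}e^{-n/x}+O(\ell x^{-\kappa}),\label{approxL}\\
\ggo(f\otimes\chi,s,z)&=\sum_{n\le x^2}\lgo_z(n)\chi(n)n^{-s}e^{-n/x}+O(m^\epsilon x^{-\kappa}),\label{approxg}
\end{align}
where the terms with $n>x^2$ have been absorbed in the errors.

\subsection{The $\tilde M$-function}

\begin{theo}\label{moments}
Let $|z|,|z'|\le R$.
\begin{enumerate}
\item Unconditionally,
\[
\frac1{|\Gamma_m|}\sum_{\chi\notin\calE_m}\overline{\ggo(f\otimes\chi,s,z)}\,\ggo(f\otimes\chi,s,z')=\tilde M_\sigma(-\bar z,z')+O(m^{-\kappa^2/4}).
\]
\item If $\sigma\le1$ and GRH holds for $L(f\otimes\chi,\cdot)$ for all $\chi\in\Gamma_m$, then the average over all of $\Gamma_m$ equals $\tilde M_\sigma(-\bar z,z')+O(m^{1-2\sigma+\epsilon})$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) Take $x=m^{1/5}$, and let $\ggo_+,\ggo_+'$ be the sums in \eqref{approxg} for $z,z'$. Their squares have length at most $x^4<m$ and coefficients $O(n^{\epsilon-\sigma})$. Hence $\Avg|\ggo_+|^4\ll1$ and $\Avg|\ggo_+'|^4\ll1$. Orthogonality and the bound $1-e^{-2n/x}\ll(n/x)^\kappa$ give
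\[
\Avg\overline{\ggo_+}\,\ggo_+'=\sum_{n\le x^2}\overline{\lgo_z(n)}\lgo_{z'}(n)n^{-2\sigma}e^{-2n/x}=\tilde M_\sigma(-\bar z,z')+O(x^{-\kappa}).
\]
By H\"older's inequality and Lemma \ref{density}, the characters of $\calE_m$ contribute $O(m^{-\kappa^2/4})$ to this average. For the others we apply \eqref{approxg}, at a total cost of $O(m^{\epsilon-\kappa/5})$.

(ii) Under GRH we have $\ggo(f\otimes\chi,w,z)\ll(m(1+|\Im w|))^\epsilon$ for $\Re w\ge\frac12+\epsilon$, by \cite[Theorems 5.17 and 5.19]{IK}. Choose a smooth $\phi\ge0$ supported in $[\frac12,2]$ with $\sum_x\phi(n/x)=1$ for $n\ge1$, where $x=1,2,4,\dots$. Mellin inversion gives
\[
\ggo_x:=\sum_n\lgo_z(n)\chi(n)n^{-s}\phi(n/x)\ll m^\epsilon x^{1/2-\sigma+\epsilon},
\]
and $\ggo=\sum_x\ggo_x$ by analytic continuation. Define $\ggo'_{x'}$ likewise with $z'$. The products $\overline{\ggo_x}\,\ggo'_{x'}$ with $xx'>m^2$ contribute $O(m^{1-2\sigma+O(\epsilon)})$ in total.

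For each of the $O(\ell^2)$ other products, averaging leaves the pairs $n\equiv n'\not\equiv0\pmod m$. There are $O(xx'/m)$ such pairs with $n\ne n'$. They contribute $\ll m^{O(\epsilon)-1}(xx')^{1-\sigma}\le m^{1-2\sigma+O(\epsilon)}$. A diagonal term $n=n'$ receives a total weight in $[0,1]$, equal to $1$ if $n\le m/2$. So the diagonal gives $\tilde M_\sigma(-\bar z,z')+O(m^{1-2\sigma+\epsilon})$.
\end{proof}

\section{The distribution of $L$-values for twists}\label{distribution}

We now come to the two distribution theorems. Nothing in this section assumes GRH.

\begin{theo}\label{main}
Let $\sigma>\frac12$, $|t|\le T$ and $\epsilon>0$. The discrepancy \eqref{defdisc} satisfies:
\begin{enumerate}
\item $\Delta_m\ll(\log m)^{-\sigma}(\log\log m)^{\nu+\frac12-\sigma}$ for all large primes $m$;
\item $\Delta_m\ll(\log m)^{1-2\sigma+\epsilon}$ for all large primes $m$;
\item $\Delta_m\ll(\log m)^{-\sigma}(\log\log m)^{\nu-\sigma}$ outside a set of primes having $O(Q^\epsilon)$ elements up to $Q$.
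\end{enumerate}
\end{theo}

\begin{theo}\label{growth}
Fix $s$ with $\sigma>\frac12$. Call $\Phi\colon\C\to\C$ admissible if it is continuous and $\Phi(w)\ll e^{a|w|}$ for some $a>0$.
\begin{enumerate}
\item Formula \eqref{LZlimit}, with the sum restricted to $\chi\notin\calE_m$, holds for every admissible $\Phi$.
\item Let $m$ run through an infinite set of primes. The condition
\begin{equation}\label{criterion}
\max_{\chi\ne\chi_0}|\Lg(f\otimes\chi,s)|=o(\log m)
\end{equation}
holds if and only if these values are finite for large $m$ and \eqref{LZlimit}, with the sum over $\chi\ne\chi_0$, holds for every admissible $\Phi$.
\item If $\sigma>\frac79$, then \eqref{criterion} holds along a set of primes of relative density one.
\end{enumerate}
\end{theo}

To prove $\Delta_m\ll1/U$ we must compute the average of $\psi_z(\Lg)$ for $|z|\le U$. Small frequencies are handled by moments in \S\ref{comparison}. For large frequencies it is enough to show that the average is small. We do this in \S\ref{large}, using the estimates for tuples of characters from \S\ref{tuples}.

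\subsection{Comparison with independent variables}\label{comparison}
Fix $A\ge8$, to be chosen in \S\ref{proofmain}. Put
\[
Y=\ell^A,\qquad J=\left\lfloor\frac{\ell}{5A\ell_2}\right\rfloor,
\]
and let $\calN$ be the set of prime powers up to $Y$. Since $Y^{4J}<m$, orthogonality yields the following \emph{transfer principle}: a polynomial of degree at most $4J$ in $\chi(n),\overline{\chi(n)}$ $(n\in\calN)$ has the same mean as the corresponding polynomial in $X(n),\overline{X(n)}$. The same holds for several independent characters and independent copies of $X$.

For a complex vector $b=(b_n)_{n\in\calN}$ put
\[
S_b(\chi)=\Re\sum_{n\in\calN}b_n\chi(n),\qquad\|b\|^2=\sum_{p^j\in\calN}j^2|b_{p^j}|^2.
\]

\begin{lemma}\label{transfer}
\begin{enumerate}
\item If $h\ge1$ is an integer and $\|b\|^2\le h/8$, then $\E\,S_b(X)^{2h}\le(2h)!\,e^{-h}$.
\item If $\|b\|^2\le J/8$, then $|\Avg e^{iS_b(\chi)}-\E\,e^{iS_b(X)}|\le2e^{-J}$.
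\item If $P$ is a set of primes up to $Y$ with $\sum_j|b_{p^j}|\le1$ for $p\in P$, then
\[
|\E\,e^{iS_b(X)}|\le\exp\Bigl(-\tfrac16\sum_{p\in P}|b_p|^2\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S_b(X)=\sum_p\xi_p$ with $\xi_p=\Re\sum_jb_{p^j}X(p)^j$. The $\xi_p$ are independent and centred, and $\sum_p\sup|\xi_p|^2\le2\|b\|^2$ by Cauchy--Schwarz.

(i) Hoeffding's lemma gives $\E\cosh(uS_b(X))\le\exp(u^2\|b\|^2)$. Take $u=e$ and keep only the term of degree $2h$ on the left.

(ii) The Taylor polynomial of $e^{ix}$ of degree $2J-1$ has error at most $x^{2J}/(2J)!$. Apply the transfer principle to the polynomial and to this bound, and use (i).

(iii) We have $\cos x\le1-x^2/3$ for $|x|\le2$, and $\E\,\xi_p^2\ge|b_p|^2/2$. If $\xi_p'$ is an independent copy of $\xi_p$ and $p\in P$, then $|\E\,e^{i\xi_p}|^2=\E\cos(\xi_p-\xi_p')\le1-|b_p|^2/3$.
\end{proof}

For most primes $m$, part (ii) extends to some longer vectors. We truncate separately on blocks of primes, as in \cite{DFW}. Given $y$, let $\calN_0\subset\calN$ consist of the powers of the primes $p\le y$. For $d\ge1$, let $\calN_d$ consist of the powers of the primes in $(2^{d-1}y,2^dy]$. Only $O(\ell_2)$ blocks are non-empty, and we ignore the others. Write $b^{(d)}$ for the restriction of $b$ to $\calN_d$.

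For fixed $\gamma>0$ let $y_\gamma$ be the $\lfloor\gamma\ell\rfloor$-th prime, so that $y_\gamma\sim\gamma\ell\ell_2$.

\begin{lemma}\label{generic}
Let $\epsilon>0$, let $\gamma$ be small enough in terms of $\epsilon,\sigma,A$, and take $y=y_\gamma$. Outside a set of primes $m$ having $O(Q^\epsilon)$ elements up to $Q$, we have
\[
\Avg e^{iS_b(\chi)}=\E\,e^{iS_b(X)}+O(\ell_2e^{-\sqrt\ell})
\]
for all $b$ such that $\|b^{(d)}\|^2\le2^{-\kappa d}\pi(y)/8$ for every $d$.
\end{lemma}

\begin{proof}
Put $J_d=\lceil2^{-\kappa d}\pi(y)+\sqrt\ell\,\rceil$. Let $\calA$ be the set of products having at most $2J_d$ factors from $\calN_d$ for each $d$. It depends on $m$ only through $\ell$. Since $y\ge\ell$, we have $|\calN_d|\le\sum_{p\le2^dy}\log Y/\log p\ll2^d\pi(y)\le4^dJ_d$. Therefore
\[
\log|\calA|\le\sum_d\log\binom{|\calN_d|+2J_d}{2J_d}\ll\sum_d(d+1)J_d\ll\gamma\ell+\sqrt\ell\,\ell_2^2,
\]
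with constants independent of $\gamma$. The elements of $\calA$ are at most $\exp(O(\ell\ell_2))$, so a non-zero difference of two of them has $O(\ell_2)$ prime factors $\ge e^\ell$. Discard the primes $m\in[e^\ell,e^{\ell+1})$ dividing such a difference. For small $\gamma$ there are $O(e^{\epsilon\ell})$ of them, and summing over $\ell\le\log Q$ gives $O(Q^\epsilon)$.

For the remaining $m$, the transfer principle holds for polynomials having degree at most $2J_d$ in the variables of each block $\calN_d$. Let $T_d$ be the Taylor polynomial of degree $2J_d-1$ of $\exp(iS_{b^{(d)}})$. Then
\[
\Bigl|e^{iS_b}-\prod_dT_d\Bigr|\le\prod_d\Bigl(1+\frac{S_{b^{(d)}}^{2J_d}}{(2J_d)!}\Bigr)-1.
\]
Both $\prod T_d$ and the right-hand side are polynomials of the permitted kind. By independence and Lemma \ref{transfer}(i), the right-hand side has mean at most $\prod_d(1+e^{-J_d})-1\ll\ell_2e^{-\sqrt\ell}$.
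\end{proof}

We call a prime $m$ \emph{generic} if it is not discarded in this lemma.

\subsection{Tuples of characters}\label{tuples}
Let $1\le r\le J$, and let $\bbP$ be the uniform measure on the tuples $\bchi=(\chi_1,\dots,\chi_r)\in\Gamma_m^r$. Put
\[
W_n(\bchi)=\chi_1(n)+\dots+\chi_r(n).
\]
Let $P$ be a set of $D$ primes up to $Y$, and put $v_q=(\chi_q(p))_{p\in P}\in\C^P$. We call $\bchi$ \emph{$P$-regular} if, in Euclidean norms,
\[
\tfrac12D|\theta|^2\le|\theta_1v_1+\dots+\theta_rv_r|^2\le2D|\theta|^2\qquad\text{for all }\theta\in\C^r.
\]
For $r=1$ this always holds. We call $\bchi$ and $\bchi'$ \emph{$P$-close} if
\[
\sum_{p\in P}|W_p(\bchi)-W_p(\bchi')|^2\le rD/8.
\]

\begin{lemma}\label{regular}
\begin{enumerate}
\item There is an absolute constant $C_0$ such that, if $D\ge C_0J$, the tuples that are not $P$-regular have measure at most $e^{-J}$.
\item Let $\bchi'$ be $P$-regular, and let $1\le h\le J$ be an integer with $32hr\le D$. The $P$-regular tuples that are $P$-close to $\bchi'$ have measure at most $2^r(32hr/D)^{hr/64}$.
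\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use the usual net argument \cite[Chapter 4]{Ve}. For a unit vector $\theta$ put $Z_\theta=|\sum\theta_qv_q|^2-D$. By the transfer principle, the mean of $Z_\theta^{2J}$ may be computed in the random model. There $Z_\theta$ is a sum of $D$ independent variables $|\xi|^2-1$, with $\E|\xi|^2=1$ and $\E|\xi|^{2h}\le h!$ by \eqref{steinhaus}.

For $|u|\le\frac12$ it follows that $\E\,e^{u|\xi|^2}\le1+u+2u^2$, and so $\E\,e^{uZ_\theta}\le e^{2u^2D}$. Taking $u=\pm\sqrt{J/D}$ gives $\E Z_\theta^{2J}\le(4e^2JD)^J$. Hence $\bbP(|Z_\theta|>D/4)\le(64e^2J/D)^J$.

The unit sphere of $\C^r$ has a $\frac14$-net with at most $81^r\le81^J$ points, and the norm of a Hermitian form is at most twice its largest absolute value on the net. So $|Z_\theta|\le D/2$ for all unit $\theta$, outside a set of measure $(81\cdot64e^2J/D)^J$. We may take $C_0=81\cdot64e^3$.

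(ii) Let $x=(W_p(\bchi'))_{p\in P}$, so that $|x|^2\ge rD/2$, and put $u_q=|\langle v_q,x\rangle|/|x|$. Suppose that $\bchi$ is $P$-regular and $P$-close to $\bchi'$. Then $|\sum v_q-x|\le|x|/2$, which gives $\sum u_q\ge|x|/2\ge\sqrt{rD/8}$. By duality, regularity gives $\sum u_q^2\le2D$.

The indices with $u_q^2<D/(32r)$ contribute at most $\sqrt{rD/32}$ to $\sum u_q$. The other indices therefore contribute at least $\sqrt{rD/32}$, and by Cauchy--Schwarz there are at least $r/64$ of them.

Under $\bbP$ the events $u_q^2\ge D/(32r)$ are independent. By \eqref{steinhaus} and the transfer principle, each has probability at most $h!(32r/D)^h\le(32hr/D)^h$. It remains to sum over the at most $2^r$ possible sets of indices.
\end{proof}

\subsection{Large frequencies}\label{large}
Put
\[
a_n=c(n)n^{-s}e^{-n/\sqrt Y},\qquad F(\chi)=\sum_{n\in\calN}a_n\chi(n),\qquad\varphi(z)=\Avg\psi_z(F(\chi)).
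\]
The variance contributed by the primes above $y$ is measured by
\[
V(y)=y^{1-2\sigma}(\log y)^{2\nu-1}.
\]
Fix $0<\omega\le1/(8\sigma)$ and $\gamma>0$. For $\ell^{2\omega}\le y\le\ell^{2-2\omega}$ we will use tuples of length
\[
r=\lceil\pi(y)/(\gamma\ell)\rceil.
\]
If $r>1$, then $\pi(y)>\gamma\ell\ge C_0J$ and $r\le2\pi(y)/(\gamma\ell)\ll_\gamma\ell^{1-2\omega}/\ell_2$. So in all cases, for large $m$,
\begin{equation}\label{room}
\min\left(J/r,\ \pi(y)/r^2\right)\ge\ell^{3\omega/2}.
\end{equation}

\begin{prop}\label{decay}
There are $c_1,\gamma_0>0$, depending on $f,\sigma,A,\omega$, with the following property. Let $\gamma\le\gamma_0$, let $m$ be large, and let $y,r$ be as above. Then $\varphi(z)\ll\exp(-\ell^{\omega/4})$ in each of these cases:
\begin{enumerate}
\item $\ell^\omega\le|z|^2V(y)\le c_1\min(J/r,\pi(y)/r^2)$;
\item $\gamma$ is as in Lemma \ref{generic}, $m$ is generic, $y=y_\gamma$ (so $r=1$), and $\ell^\omega\le|z|^2V(y)\le c_1\pi(y)$.
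\end{enumerate}
\end{prop}

\begin{proof}
In this proof the implied constants do not depend on $\gamma$ or $c_1$, although the lower bound for $m$ may.

\emph{Step 1: regular tuples.} Put $\tau=\omega/(3\sigma)$ and $y'=y\ell^\tau$, and let
\[
P=\{y'<p\le2y'\mid|\eta_f(p)|\ge\tfrac12\},\qquad D=|P|.
\]
We have $2y'\le\sqrt Y$ and $\log y'\asymp\log y$. By \eqref{coef} and \eqref{RS},
\begin{equation}\label{blockP}
D\gg y'/\log y'\gg\pi(y)\ell^\tau,\qquad|a_p|\gg y'^{-\sigma}(\log y')^\nu\quad(p\in P).
\end{equation}
Let $\calG$ be the set of tuples that are regular for $P$ and for each of the $O(\ell_2)$ sets $\{p\le\min(2^dy,Y)\}$, $d\ge0$. If $r=1$, every tuple lies in $\calG$. If $r>1$, all these sets have at least $C_0J$ elements and Lemma \ref{regular}(i) applies. In both cases $1-\bbP(\calG)\ll\ell_2e^{-J}$. Taking $\theta=(1,\dots,1)$ in the definition of regularity, we get
\begin{equation}\label{Wbound}
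\sum_{p\le\min(2^dy,Y)}|W_p(\bchi)|^2\le2r\pi(2^dy)\qquad(\bchi\in\calG,\ d\ge0).
\end{equation}

\emph{Step 2: pigeonholing.} For each prime $p\le y$, tile $\C$ by squares of side $\sqrt r\,(p/y)^\sigma$. For each higher prime power $n\le y$, tile $\C$ by squares of side $y^{-\sigma}$. Put two tuples of $\calG$ in the same class if, for every prime power $n\le y$, their values $W_n$ lie in the same square. We claim that there are at most $e^{C_1\pi(y)}$ classes, with $C_1$ depending only on $\sigma$.

There are $O(\sqrt y)$ higher powers, and $|W_n|\le r\le\sqrt y$. So these coordinates allow $\exp(O(\sqrt y\log y))$ choices.

By \eqref{Wbound}, the vector $(W_p)_{p\le y}$ has length at most $\sqrt{2r\pi(y)}$. This number also bounds the diameter of a product of the squares. The products that occur therefore lie in a ball of radius $\sqrt{8r\pi(y)}$ in $\C^{\pi(y)}$, whose volume is at most $(8\pi er)^{\pi(y)}$. Each product has volume $r^{\pi(y)}\prod_{p\le y}(p/y)^{2\sigma}$. The claim follows, because $\sum_{p\le y}\log(y/p)=\int_2^y\pi(u)\,du/u\ll\pi(y)$.

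\emph{Step 3: differences within a class.} For $\bchi,\bchi'$ in the same class put
\[
b_n=\bar za_n(W_n(\bchi)-W_n(\bchi'))\qquad(n\in\calN).
\]
We estimate the contributions to $\|b\|^2/|z|^2$ using \eqref{coef}. By the choice of squares, the primes up to $y$ give $O(r\pi(y)y^{-2\sigma}(\log y)^{2\nu})=O(rV(y))$, and the higher powers up to $y$ give $O(y^{-2\sigma})$.

Now let $x=2^dy$ with $d\ge0$. By \eqref{Wbound}, the primes in $(x,2x]$ give $O(rV(x))$. All higher powers exceeding $x$ together give $O(r^2x^{1/2-2\sigma}(\log x)^{2\nu})$. This is also $O(rV(x))$, since $r^2\le y\ell^{-\omega}$ by \eqref{room}. As $\kappa<2\sigma-1$, we conclude that
\[
\|b^{(d)}\|^2\ll2^{-\kappa d}\,r|z|^2V(y)\qquad(d\ge0).
\]
For small $c_1$, Lemma \ref{transfer}(ii) thus applies to $b$ in case (i), and Lemma \ref{generic} applies in case (ii). Moreover, for $p\in P$,
\[
\Bigl(\sum_j|b_{p^j}|\Bigr)^2\ll r^2|z|^2y^{-2\sigma}(\log y)^{2\nu}\ll\frac{r^2|z|^2V(y)}{\pi(y)}\le c_1,
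\]
so Lemma \ref{transfer}(iii) applies as well. If $\bchi$ and $\bchi'$ are not $P$-close, then \eqref{blockP} gives
\[
\sum_{p\in P}|b_p|^2\gg r|z|^2V(y')\gg r\ell^{\omega-2\sigma\tau}=r\ell^{\omega/3}.
\]
Recall that $J\ge r\ell^\omega$, and that $r=1$ in case (ii). For such pairs we therefore have, with some $c_2>0$,
\begin{equation}\label{far}
\Avg e^{iS_b(\chi)}\ll\exp(-c_2r\ell^{\omega/3}).
\end{equation}

\emph{Step 4: differencing.} Consider
\[
G(\chi,\bchi)=\prod_{q=1}^r\psi_z(F(\chi\chi_q))=\psi_z\Bigl(\sum_{n\in\calN}a_nW_n(\bchi)\chi(n)\Bigr).
\]
Since $\Gamma_m$ is a group, the mean of $G(\chi,\bchi)$ over $\bchi$ equals $\varphi(z)^r$ for every $\chi$. Split this mean into the classes $\calK$ and the complement of $\calG$. Apply Cauchy--Schwarz over the classes, and then average over $\chi$. As $G(\chi,\bchi)\overline{G(\chi,\bchi')}=e^{iS_b(\chi)}$, we obtain
\begin{equation}\label{CS}
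|\varphi(z)|^{2r}\le2(1-\bbP(\calG))^2+2\sum_{\calK}\bbP(\calK)\Avg_{\bchi,\bchi'\in\calK}\Bigl|\Avg_{\chi\in\Gamma_m}e^{iS_b(\chi)}\Bigr|.
\end{equation}

It remains to bound the contribution of the $P$-close pairs. Take $h=\min(J,\lfloor\pi(y)/r\rfloor)$. Then $h\ge\ell^\omega$ by \eqref{room}, and $32hr/D\le\ell^{-\tau/2}$ by \eqref{blockP}. By Lemma \ref{regular}(ii), the proportion of close pairs in a class $\calK$ is at most $2^r\ell^{-\tau hr/128}/\bbP(\calK)$. So close pairs contribute to the sum in \eqref{CS} at most
\[
\exp\left(C_1\pi(y)+r-\tau hr\ell_2/128\right).
\]
We claim that $C_1\pi(y)+r\le\tau hr\ell_2/256$. If $h=J$, then $h\ell_2\ge\ell/(6A)$ while $\pi(y)\le\gamma r\ell$, so the claim holds once $\gamma_0$ is small. Otherwise $\pi(y)\le2hr$, and the claim holds because $\ell_2\to\infty$.

Close pairs thus contribute at most $\exp(-r\ell^\omega)$. Together with \eqref{far} and Step 1, this gives $|\varphi(z)|^{2r}\ll\exp(-c_2r\ell^{\omega/3})$. Taking the $2r$-th root finishes the proof.
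\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
We may assume $\epsilon<2\sigma-1$. Fix
\[
B=6\sigma+2,\qquad A=2(B+2\sigma+1)/\kappa,\qquad\omega=\min\left(\frac1{8\sigma},\frac\epsilon{2\sigma}\right),
\]
and then fix $\gamma$ small enough for Lemma \ref{generic} and Proposition \ref{decay}. In the three parts of the theorem we put, respectively,
\[
U=c_3\ell^\sigma\ell_2^{\sigma-\nu-\frac12},\qquad U=\ell^{2\sigma-1-\epsilon},\qquad U=c_3\ell^\sigma\ell_2^{\sigma-\nu},
\]
with a small constant $c_3>0$. In the third part we assume that $m$ is generic. In all cases $U\le\ell^{2\sigma}$, and we must show that $\Delta_m\ll1/U$.

Let $\mu$ be the probability measure that gives mass $1/|\Gamma_m|$ to $\Lg(f\otimes\chi,s)$ for each $\chi\notin\calE_m$, and the remaining mass to $0$. Let $\lambda=M_\sigma(w)|dw|$. We first prove
\begin{equation}\label{fourier}
\int_\C\psi_z\,d(\mu-\lambda)\ll\ell^{-B}\qquad(|z|\le U).
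\end{equation}
By Lemma \ref{density} and \eqref{approxL} with $x=\sqrt Y$, we have $\int\psi_z\,d\mu=\varphi(z)+O(\ell^{-B})$. Also
\[
\E|\Lg(X,s)-F(X)|^2\le\sum_n|c(n)|^2n^{-2\sigma}(n/\sqrt Y)^{2\kappa}\ll Y^{-\kappa},
\]
so $\tilde M_\sigma(z)=\E\,\psi_z(F(X))+O(\ell^{-B})$. For $|z|\le\ell^{1/3}$ the vector $b_n=\bar za_n$ has $\|b\|^2\ll\ell^{2/3}$, and \eqref{fourier} follows from Lemma \ref{transfer}(ii).

Let $\ell^{1/3}<|z|\le U$. Then $\tilde M_\sigma(z)\ll\ell^{-B}$, so it suffices to find a $y$ to which Proposition \ref{decay} applies. By \eqref{room}, any $y\in[\ell^{2\omega},\ell^{2-2\omega}]$ with $|z|^2V(y)=\ell^\omega$ will do. Since $4\sigma\omega\le\frac12$, we have $|z|^2V(\ell^{2\omega})\ge\ell^\omega$. By continuity, we are done as soon as $|z|^2V(y)\le\ell^\omega$ somewhere in this interval.

In part (ii) this happens at $y=\ell^{2-2\omega}$, because $|z|\le\ell^{(2\sigma-1)(1-\omega)}$.

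In parts (i) and (iii) we may assume $|z|^2V(y_\gamma)>\ell^\omega$. We take $y=y_\gamma$, so that $r=1$ and $J\le\pi(y)$. Then
\[
\frac J{V(y_\gamma)}\asymp\ell^{2\sigma}\ell_2^{2\sigma-2\nu-1},\qquad\frac{\pi(y_\gamma)}{V(y_\gamma)}\asymp\ell^{2\sigma}\ell_2^{2\sigma-2\nu}.
\]
For small $c_3$, the first case of Proposition \ref{decay} therefore applies in part (i), and the second in part (iii). This proves \eqref{fourier}.

We conclude by a standard smoothing argument (compare \cite{BR}). Fix a Schwartz probability density $K$ whose Fourier transform is supported in the unit disc, and put $K_U(w)=U^2K(Uw)$. By \eqref{fourier} and Fourier inversion, $(\mu-\lambda)*K_U$ has density $O(U^2\ell^{-B})$. By Lemma \ref{size}, $\mu$ is supported in $|w|\le\ell$. Hence both $\mu*K_U$ and $\lambda*K_U$ have mass $O(\ell^{-B})$ in $|w|>2\ell$. The total variation of $(\mu-\lambda)*K_U$ is thus $O(U^2\ell^{2-B})=O(1/U)$.

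Choose $\rho\asymp1/U$ so that $K_U$ has mass $\frac34$ in $|w|\le\rho$. The $2\rho$-neighbourhood of the boundary of a convex set meets each unit square in area $O(\rho)$. As $M_\sigma$ decays rapidly, this neighbourhood has $\lambda$-measure $O(\rho)$.

Let $\Delta$ be the supremum of $|(\mu-\lambda)(\Omega)|$ over convex $\Omega$. For such an $\Omega$ put $\Omega^+=\Omega+\{|w|\le\rho\}$. If $|v|\le\rho$, then $\Omega\subset\Omega^+-v$, so $(\mu-\lambda)(\Omega^+-v)\ge(\mu-\lambda)(\Omega)-O(\rho)$. For all other $v$ we have $(\mu-\lambda)(\Omega^+-v)\ge-\Delta$. Integrating against $K_U(v)$ gives
\[
\tfrac34(\mu-\lambda)(\Omega)\le\tfrac14\Delta+O(1/U).
\]
The same inequality for $\lambda-\mu$ follows on replacing $\Omega^+$ by the convex set of centres of the closed discs of radius $\rho$ contained in $\Omega$. Hence $\Delta\ll1/U$. By Lemma \ref{density}, $\Delta_m\le\Delta+O(m^{-\kappa^2/2})\ll1/U$. \qed

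\begin{remark}\label{dirichlet}
The proof used only \eqref{coef}, \eqref{RS}, Lemmas \ref{density} and \ref{size}, and the rapid decay of $M_\sigma$ and $\tilde M_\sigma$. For Dirichlet $L$-functions the first two are immediate with $\eta_f$ replaced by $1$. The two lemmas have the same proofs, with even and odd characters treated separately, and the decay is known \cite{JW,IM}. So Theorem \ref{main} also holds for $\log L(s,\chi)$ and $(L'/L)(s,\chi)$.
\end{remark}

\subsection{Proof of Theorem \ref{growth}}
(i) By Theorem \ref{main}, the measures $\mu$ converge weakly to $\lambda$. For $a>0$, the function $e^{a|\Lg|}$ is at most the sum of $|\ggo(f\otimes\chi,s,z)|^2$ over $z\in\{\pm2a,\pm2ia\}$. So Theorem \ref{moments}(i) gives $\int e^{a|w|}d\mu\ll_a1$ for every $a$. Every admissible $\Phi$ is therefore uniformly integrable, and $\int\Phi\,d\mu\to\int\Phi\,d\lambda$.

(ii) Under \eqref{criterion}, the non-trivial characters of $\calE_m$ contribute $O(m^{-\kappa^2/2+o(1)})$ to the average of an admissible $\Phi$, and (i) applies. Conversely, convergence for $\Phi(w)=e^{a|w|}$ implies $e^{a|\Lg(f\otimes\chi,s)|}\ll_am$ for each $\chi\ne\chi_0$. Since $a$ is arbitrary, \eqref{criterion} follows.

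(iii) Fix $\frac79<\sigma_0<\sigma_1<\min(\sigma,1)$. We use the following consequence of de Faveri's zero-density estimate for twists \cite[Appendix; see also \S1.2]{dF}: among the primitive characters of conductor at most $Q$ and coprime to $N$, only $o(Q/\log Q)$ have a zero of $L(f\otimes\chi,w)$ in $\Re w\ge\sigma_0$, $|\Im w|\le|t|+2$. Discard their conductors. For the remaining primes, Lemma \ref{size} gives $\max_{\chi\ne\chi_0}|\Lg(f\otimes\chi,s)|\ll\ell^\vartheta$. \qed

\section{Open questions and remarks}\label{questions}

We end with three points at which our results stop short of what one would expect.

\begin{question}
For $\frac12<\sigma\le1$, is $\Delta_m\ll(\log m)^{-\sigma-\delta}$ for some $\delta>0$?
\end{question}

In this range we gain only powers of $\log\log m$. Tuples of length $r$ remove about $r\log m$ primes, but they multiply the variance of the remaining ones by $r$. The range of frequencies is thereby multiplied by roughly $r^{\sigma-1}$, which helps only for $\sigma>1$.

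\begin{question}
Does Theorem \ref{main}(iii) hold for every prime $m$?
\end{question}

The obstacle is the possible existence of many multiplicative relations modulo $m$ among small primes, of length between $\log m/\log\log m$ and $\log m$. Lemma \ref{generic} excludes them only by discarding some moduli.

\begin{question}
Does \eqref{criterion} hold for almost all primes whenever $\sigma>\frac12$?
\end{question}

The constant $\frac79$ comes entirely from the zero-density estimate. As noted in \cite{dF}, the density hypothesis for the twists of $f$ would lower it to $\frac34$.

\end{document}
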